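\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GCC}{\mathrm{GCC}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A variable-independent recurrence measure for chaotic and hyperchaotic data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recurrence measures computed from different variables of one chaotic system are found to differ, and it is not clear whether this reflects the dynamics or only the way it is observed. In this study, we address this question analytically for the Global Clustering Coefficient (GCC) of the recurrence network. For a flow with a hyperbolic SRB measure and one contracting direction, we prove that GCC, averaged over the logarithm of the threshold, has a small-threshold limit. The limit is the same for every variable, delay and embedding dimension that give a reconstruction of full rank, even if the reconstruction intersects itself. We verify the rank condition for all ten variables of the R\"ossler, Lorenz and Chen systems. For any number of contracting directions we obtain explicit bounds, common to all variables, that separate periodic, chaotic and hyperchaotic states of strongly dissipative systems. Finally, we construct an attractor with two contracting directions for which two variables give different values, so the invariance does not extend to that case.
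\end{abstract}

\section*{Introduction}

Recurrence networks are widely used to infer the dynamical state of a system from its time series. The points of the reconstructed trajectory form the nodes, nearby points are linked, and the measures of the resulting network are compared across data sets \cite{Donner10,Jacob}. A real system usually offers several observables, such as different channels or energy bands. A measure can be read as a property of the system only to the extent that it does not depend on which of these was recorded.

This dependence was studied numerically by Kumar, Misra and Ambika \cite{KMA} for the R\"ossler, Lorenz and Chen systems. They report that recurrence measures mostly agree across variables in periodic states and differ in chaotic and hyperchaotic states. For example, GCC is $0.723$, $0.741$ and $0.686$ for the three Lorenz variables. In the hyperchaotic Chen system it is close to $0.65$ for three variables and $0.716$ for the fourth. The role of observability and symmetry in the choice of a variable is discussed in \cite{Letellier}, and typical delay maps with self-intersections are shown to be regular almost everywhere in \cite{Spiewak}. Embedding results do not decide the matter, since a smooth change of coordinates turns balls into ellipsoids and so changes the network at every threshold.

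On the analytical side, the clustering coefficient is known for points with a density in an integer dimension \cite{Dall}. Donner et al.\ \cite{Donner11} introduced its continuous version for attractors, which was extended to other measures in \cite{Donges}. They showed that it can oscillate with the threshold on fractal sets, and accordingly defined upper and lower clustering dimensions. In fractal geometry, such oscillations are handled by following the magnifications of a set or measure as a flow in the logarithm of the scale \cite{BF,Hochman}. For some self-affine measures these magnifications are known to have a fibred structure \cite{FFS,Kempton}. We borrow this point of view. To our knowledge, neither the existence of a limiting GCC for general strange attractors nor its independence of the variable has been established.

In this study, we prove both for all hyperbolic SRB measures of flows with one negative Lyapunov exponent (Theorem~\ref{th:inv}). This class contains the chaotic SRB states of three-dimensional flows and the hyperchaotic ones of four-dimensional flows, and no uniform hyperbolicity or mixing is needed. Thus the agreement across variables seen in \cite{KMA} for periodic data extends, for the scale-averaged GCC, to chaos and hyperchaos. We then check the condition on the variable for the three standard systems (Theorem~\ref{th:var}), derive bounds that identify the state from any one variable (Theorem~\ref{th:bounds}), and show that the invariance can fail with two negative exponents (Theorem~\ref{th:ex}).

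\section*{Methodology}

We consider the flow $\varphi_t$ of a smooth vector field in $d$ dimensions, with an ergodic invariant probability measure $\mu$ that has compact support and is not an equilibrium. We call $\mu$ an \emph{SRB state} if all Lyapunov exponents other than the one along the flow are nonzero, and the conditional measures of $\mu$ on weak unstable manifolds are absolutely continuous. The tangent space then splits as $E^{cu}\oplus E^s$, where $k=\dim E^{cu}$ is one more than the number of positive exponents. The state is periodic for $k=1$, chaotic for $k=2$ and hyperchaotic for $k\ge3$. Let $\chi$ be the smallest modulus of a negative exponent, and put
\begin{equation}
\delta=\frac1\chi\sum_{\lambda_i>0}\lambda_i .
\end{equation}
When $\delta\le1$, the Kaplan--Yorke dimension is $k+\delta$.

A variable is a smooth function $h$ of the state, and its delay reconstruction is
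\begin{equation}
\Phi(x)=\big(h(x),h(\varphi_\tau x),\dots,h(\varphi_{(m-1)\tau}x)\big).
\end{equation}
We call any $C^1$ map $\Phi$ into $\R^m$ \emph{admissible} if $D\Phi$ has rank $d$ at $\mu$-almost every point. This includes reconstructions from several channels. We do not require $\Phi$ to be one-to-one, and $m=d$ is allowed. If the coordinates of $\Phi$ have densities, we also call admissible the result of the uniform deviate used in \cite{Jacob,KMA}, which composes each coordinate with its distribution function.

In the recurrence network, two distinct points are linked when their Euclidean distance is at most $\eps$. The local clustering coefficient of a node is the fraction of pairs of its neighbours that are linked, and GCC is its mean over the nodes. Following \cite{Donner11}, for a Radon measure $\alpha$ and a point $y$ of its support we put
\begin{equation}
C(\alpha;y,\eps)=\frac{(\alpha\times\alpha)\{(p,p'):\ p,p'\in B(y,\eps),\ |p-p'|\le\eps\}}{\alpha(B(y,\eps))^2},
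\end{equation}
where balls are closed. With $\nu=\Phi_*\mu$, we use the following quantities.

\begin{itemize}
\item \textbf{Global Clustering Coefficient} is given by
\begin{equation}
\GCC(\eps)=\int C(\nu;y,\eps)\,d\nu(y).
\end{equation}
This is the value obtained from long data sets. Indeed, suppose that the sampled orbit is equidistributed for $\mu$, as it is for $\mu$-almost every initial point and all but countably many sampling intervals. The empirical measures of the reconstructed points converge weakly to $\nu$. For all but countably many $\eps$, the pairs at distance exactly $\eps$ are $\nu\times\nu$-null. For such $\eps$, the local coefficients of nodes tending to a $\nu$-typical $y$ tend to $C(\nu;y,\eps)$, and so their mean tends to $\GCC(\eps)$.

\item \textbf{Scale-averaged GCC} is given by
\begin{equation}
\langle\GCC\rangle_T=\frac1T\int_0^T\GCC(e^{-t})\,dt .
\end{equation}

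\item \textbf{Transverse clustering} of a Radon measure $\eta$ on a Euclidean space, with $0$ in its support, is
\begin{equation}
G(\eta,\eps)=C(\Leb_k\times\eta;0,\eps),
\end{equation}
where $\Leb_k$ is Lebesgue measure on $\R^k$ and the two factors are orthogonal.

\item \textbf{Reference values} are $c_j=C(\Leb_j;0,1)$. They decrease with $j$ \cite{Dall}, and
\begin{equation}
c_1=\tfrac34,\quad c_2=1-\tfrac{3\sqrt3}{4\pi}\approx0.5865,\quad c_3=\tfrac{15}{32},\quad c_4=1-\tfrac{9\sqrt3}{8\pi}\approx0.3798 .
\end{equation}
\end{itemize}

We say that $\alpha$ has the \emph{tangent} $\omega$ at $y$ along $\eps_j\to0$ if constant multiples of the magnified measures $\alpha(y+\eps_j\,\cdot)$ converge vaguely to a Radon measure $\omega$ with $0$ in its support. The next lemma collects standard facts about tangents (compare \cite{Mattila,Hochman}).

\begin{lemma}\label{le:tan}
Let $\alpha,\beta$ be Radon measures on $\R^n$.
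\begin{enumerate}
\item[(a)] If $\alpha\ll\beta$, then at $\alpha$-almost every point they have the same tangents along every sequence.
\item[(b)] Let $\Psi$ have an injective derivative $L$ at $y$, and suppose that, on a set carrying $\alpha$, $\Psi(z)\to\Psi(y)$ implies $z\to y$. If $\alpha$ has the tangent $\omega$ at $y$, then $\Psi_*\alpha$ has the tangent $L_*\omega$ at $\Psi(y)$ along the same sequence.
\item[(c)] If $\alpha$ is a probability measure, then $\int \alpha(B(y,R))/\alpha(B(y,r))\,d\alpha(y)\le(1+4R/r)^n$.
\item[(d)] If the tangent $\omega$ is invariant under the translations along some line, then $C(\alpha;y,\eps_j)\to C(\omega;0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f=d\alpha/d\beta$. By the Lebesgue--Besicovitch theorem, at $\alpha$-almost every $y$ we have $f(y)>0$ and $|\alpha-f(y)\beta|(B(y,r))=o(\beta(B(y,r)))$ as $r\to0$.

(b) For fixed $R$ and small $\eps$, the preimage of $B(\Psi(y),R\eps)$ lies within $O(\eps)$ of $y$. There $\Psi$ differs from its linearisation by $o(\eps)$.

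(c) The integral equals $\iint_{|y-z|\le R}\alpha(B(y,r))^{-1}\,d\alpha(y)\,d\alpha(z)$. Cover $B(z,R)$ by at most $(1+4R/r)^n$ balls of radius $r/2$. Each contributes at most $1$ to the integral over $y$.

(d) A sphere meets a line in at most two points, so all spheres are $\omega$-null. Hence the sets in the definition of $C$ have null boundaries.
\end{proof}

We also need the following results on SRB states.

\begin{enumerate}
\item[(P1)] \cite{BP} Almost every point lies in one of countably many compact sets $P$ of positive measure with these properties. In a coordinate box in $\R^k\times\R^{d-k}$, the local weak unstable and stable manifolds $W_x$ and $S_x$ of the points $x\in P$ are graphs over fixed balls of $\R^k$ and $\R^{d-k}$. They depend continuously on $x$ in the $C^1$ topology. Two discs of the same kind are equal or disjoint, and two of different kinds meet transversally in one point. Sliding along the stable discs from one unstable disc to another preserves sets of zero $k$-volume.

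\item[(P2)] \cite{LY} The conditional measures on stable manifolds define locally finite measures $\mu^s_x$, up to constant factors, with $(\varphi_t)_*\mu^s_x\propto\mu^s_{\varphi_tx}$. The pointwise dimension of $\mu^s_x$ at $x$ exists and equals a constant $\delta^s$. The entropy is $\sum_{\lambda_i<0}\gamma_i|\lambda_i|$, with $\gamma_i\ge0$ and $\sum\gamma_i=\delta^s$. Since it is also at most the sum of the positive exponents, $\delta^s\le\delta$.

\item[(P3)] \cite[Sec.~3.1]{KK} If $\dim E^s=1$, there is a measurable family of $C^1$ diffeomorphisms $H_x$ from the stable manifold of $x$ onto $E^s(x)$, with $H_x(x)=0$, $DH_x(x)=\mathrm{Id}$ and $H_{\varphi_tx}\circ\varphi_t=D\varphi_t\circ H_x$.
\end{enumerate}

When $\dim E^s=1$ we put $\eta_x=(H_x)_*\mu^s_x$. Otherwise $\eta_x$ is the image of $\mu^s_x$, near $x$, under any measurable family of $C^1$ charts into $E^s(x)$ that send $x$ to $0$ and are tangent to the identity.

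\subsection*{Clustering from periodic, chaotic and hyperchaotic data sets}

We first show that at small thresholds the variable enters only through a linear map on the stable direction. For an admissible $\Phi$, let $\Pi_x=D\Phi(x)E^{cu}(x)$. Let $A_x:E^s(x)\to\Pi_x^\perp$ be $D\Phi(x)$ followed by the orthogonal projection. It is injective almost everywhere.

\begin{proposition}\label{pr:loc}
For every SRB state and every admissible reconstruction,
\begin{equation}\label{eq:loc}
\lim_{\eps\to0}\int\big|C(\nu;\Phi(x),\eps)-G\big((A_x)_*\eta_x,\eps\big)\big|\,d\mu(x)=0 .
\end{equation}
\end{proposition}

\begin{proof}
The integrand $\Delta(x,\eps)$ is at most $1$, so it is enough to integrate over one set $P$ from (P1). We work in its coordinate box.

\emph{Step 1: a reference measure.} Let $\vartheta$ be the image of $\mu|_P$ in the compact set of unstable discs. Put $\Lambda=\int\Leb_W\,d\vartheta(W)$, where $\Leb_W$ is Lebesgue measure of $\R^k$ lifted to the graph $W$. The SRB property gives $\mu|_P\ll\Lambda$.

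Let $\vartheta_x$ be the image of $\vartheta$ under $W\mapsto W\cap S_x$, and let $\alpha_x$ be the conditional probability of $\mu|_P$ on $S_x$. By the last statement of (P1), the measures $\Leb_W$ induce mutually equivalent measures on the set of stable discs. In the coordinates $(S_x,W_x)$, the measure $\mu|_P$ is therefore absolutely continuous with respect to a product whose second factor is $\vartheta$. Hence $\alpha_x\ll\vartheta_x$. Also, $\alpha_x$ is proportional to the restriction of $\mu^s_x$ to $P\cap S_x$. By Lemma~\ref{le:tan}(a) on each disc and Lemma~\ref{le:tan}(b), the following holds for almost every $x\in P$. If $\alpha_x$ has a tangent $\eta$ at $x$ along some sequence $\eps_j$, then $\eta$ is carried by $E^s(x)$, and it is also the tangent of $\vartheta_x$ at $x$ and of $\eta_x$ at $0$ along $\eps_j$. We fix such $x$, $\eps_j$ and $\eta$ for the next two steps.

\emph{Step 2: the tangent of $\mu$.} Fix $R$. The discs $W$ that meet $B(x,R\eps_j)$ converge to $W_x$ in the $C^1$ topology, because they belong to a compact family of disjoint discs. By transversality, each of them meets $S_x$ at a point $z$ with $|z-x|\le R'\eps_j$, where $R'$ does not depend on $j$. After magnification, $W$ is uniformly within $o(1)$ of the plane $(z-x)/\eps_j+E^{cu}(x)$ on $B(0,R)$. So, for a continuous $f$ supported in $B(0,R)$ and a large enough $R'$,
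\[
\eps_j^{-k}\int f\Big(\frac{y-x}{\eps_j}\Big)d\Lambda(y)
=\int_{B(x,R'\eps_j)}\Big[\bar f\Big(\frac{z-x}{\eps_j}\Big)+o(1)\Big]d\vartheta_x(z),
\]
where $\bar f(v)$ is the integral of $f$ over $v+E^{cu}(x)$. Thus $\Lambda$ has the tangent $\omega=\Leb_{E^{cu}(x)}\times\eta$ at $x$. Since $\mu|_P\ll\Lambda$ and $\mu|_P\ll\mu$, Lemma~\ref{le:tan}(a) gives the same tangent for $\mu$, outside a null set that does not depend on the sequence.

\emph{Step 3: the tangent of $\nu$.} First consider $\Phi$ without the uniform deviate. Almost every point lies in one of countably many open sets $U$ on whose closure $\Phi$ is an embedding. By Lemma~\ref{le:tan}(b), $\Phi_*(\mu|_U)$ has the tangent $D\Phi(x)_*\omega$ at $\Phi(x)$. Since $\Phi_*(\mu|_U)\ll\nu$, so does $\nu$, for almost every $x\in U$. In particular, self-intersections have no effect. The uniform deviate is monotone in each coordinate and has a positive derivative at almost every data value. Lemma~\ref{le:tan}(b) applies to it as well, with its derivative included in $D\Phi(x)$.

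The measure $D\Phi(x)_*\omega$ is invariant under translations along $\Pi_x$. It is therefore a multiple of the orthogonal product $\Leb_{\Pi_x}\times(A_x)_*\eta$. By Lemma~\ref{le:tan}(d), both terms in $\Delta(x,\eps_j)$ tend to $G((A_x)_*\eta,1)$. Hence $\Delta(x,\eps_j)\to0$.

\emph{Step 4: compactness.} Given $\kappa>0$, let $P_\eps$ be the set of $x\in P$ such that
\[
\alpha_x(B(x,R\eps))\le\kappa^{-1}2^R(1+4R^2)^d\,\alpha_x(B(x,\eps/R))\qquad\text{for }R=1,2,\dots
\]
Lemma~\ref{le:tan}(c) on each stable disc and Markov's inequality give $\mu(P\setminus P_\eps)\le\kappa$. If $\eps_j\to0$ and $x\in P_{\eps_j}$ for all $j$, these bounds ensure that $\alpha_x$ has a tangent at $x$ along a subsequence. By Steps 1--3, $\Delta(x,\eps)\mathbf 1_{P_\eps}(x)\to0$ for almost every $x$. Dominated convergence gives $\limsup_{\eps\to0}\int_P\Delta\,d\mu\le\kappa$, and $\kappa$ is arbitrary.
\end{proof}

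For a stable periodic orbit, $k=1$ and $\eta_x$ is a point mass. We recover the value $\GCC(\eps)\to3/4$ expected for a curve \cite{Donner11}, for every admissible variable.

Now let $\dim E^s=1$. We fix $0<\chi'<\chi$ and use on $E^s(x)$ the norm
\[
|v|_x=\int_0^\infty e^{\chi'u}\|D\varphi_u(x)v\|\,du .
\]
Differentiation along the orbit gives $\frac{d}{dt}\log|D\varphi_tv|_{\varphi_tx}=-\ell(\varphi_tx)$, where $\ell(x)=\chi'+\|v\|/|v|_x$. The function $\ell$ is bounded and at least $\chi'$. Let $\psi_t$ be the flow with the same orbits as $\varphi_t$ and with its speed divided by $\ell$. It preserves the ergodic measure $\tilde\mu=\ell\mu/\int\ell\,d\mu$, and in time $t$ stable vectors shrink by exactly $e^{-t}$. We define
\begin{equation}\label{eq:Gamma}
g(x)=G(\eta_x,1),\qquad \Gamma(\mu)=\int g\,d\tilde\mu ,
\end{equation}
with lengths in $E^s(x)$ measured by $|\cdot|_x$. No variable appears in this definition.

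\begin{theorem}\label{th:inv}
Let $\mu$ be an SRB state with exactly one negative Lyapunov exponent. For every admissible reconstruction,
\[
\lim_{T\to\infty}\langle\GCC\rangle_T=\Gamma(\mu).
\]
If $\psi_t$ is mixing, then also $\GCC(\eps)\to\Gamma(\mu)$ as $\eps\to0$, without averaging.
\end{theorem}

\begin{proof}
An injective linear map on a line is a dilation followed by an isometry. If $e^{b(x)}$ is the dilation factor of $A_x$, then
\[
G((A_x)_*\eta_x,e^{-t})=G(\eta_x,e^{-t-b(x)}).
\]
By (P2) and (P3), the derivative of the flow from $\psi_{-t}x$ to $x$ maps $\eta_{\psi_{-t}x}$ to a multiple of $\eta_x$, and it multiplies lengths by $e^{-t}$. Hence $G(\eta_x,e^{-t})=g(\psi_{-t}x)$, and Proposition~\ref{pr:loc} gives
\begin{equation}\label{eq:shift}
\GCC(e^{-t})=\int g\big(\psi_{-t-b(x)}x\big)\,d\mu(x)+o(1)\qquad(t\to\infty).
\end{equation}
For almost every $x$, the average of the integrand over $t\in[0,T]$ tends to $\Gamma(\mu)$ by Birkhoff's theorem, whatever the finite shift $b(x)$. Dominated convergence proves the first statement.

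For the second, let $b_\kappa$ be $b$ rounded down to a multiple of $\kappa$, and put $g_\kappa=\sup_{|u|\le\kappa}|g\circ\psi_u-g|$. Replacing $b$ by $b_\kappa$ changes the integrand in (\ref{eq:shift}) by at most $g_\kappa(\psi_{-t-b_\kappa(x)}x)$. We apply mixing to $g$ and $g_\kappa$ on each of the countably many level sets of $b_\kappa$, noting that $d\mu/d\tilde\mu$ is bounded. This gives
\[
\limsup_{t\to\infty}|\GCC(e^{-t})-\Gamma(\mu)|\le\int g_\kappa\,d\tilde\mu .
\]
Since $G(\eta,\eps)$ is continuous in $\eps$, the right side tends to $0$ with $\kappa$.
\end{proof}

Equation (\ref{eq:shift}) shows that, asymptotically, the only effect of the variable is a local shift $b(x)$ in the logarithm of the threshold. For a uniformly hyperbolic attractor, the mixing condition can be read from the periodic orbits. With $\chi'$ small, $\psi_t$ is then coded by a suspension with a H\"older roof and a Gibbs measure, and its periods are the values $-\log|\text{stable multiplier}|$. It is mixing unless these all lie in a discrete subgroup of $\R$ \cite{PP,Ratner}.

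We next turn to the systems and parameter values of \cite{KMA}, listed in Table~\ref{tab:sys}. Genericity theorems do not apply to prescribed variables such as these. In fact, the $z$-data of the Lorenz system never give an embedding of its symmetric attractor.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
System & Equations & Parameter values\\ \hline
R\"ossler & $\dot x=-y-z,\ \ \dot y=x+ay,$ & $a=b=0.2$,\\
 & $\dot z=b+z(x-c)$ & $c=2.6$ or $5.7$\\ \hline
Lorenz & $\dot x=p(y-x),\ \ \dot y=x(q-z)-y,$ & $p=10$, $q=28$,\\
 & $\dot z=xy-rz$ & $r=8/3$\\ \hline
Chen & $\dot x=a(y-x),\ \ \dot y=-d_0x-xz+cy-w,$ & $a=36$, $b=3$, and $(c,d_0)=$\\
 & $\dot z=xy-bz,\ \ \dot w=x$ & $(20,16)$, $(28,24)$ or $(22,18)$\\ \hline
\end{tabular}
\caption{The three standard systems.}
\label{tab:sys}
\end{table}

\begin{theorem}\label{th:var}
Let $\mu$ be any compactly supported ergodic measure of a system in Table~\ref{tab:sys}, other than an equilibrium. For each coordinate of the system, every $m\ge d$ and every delay $\tau>0$ outside a discrete set, the delay reconstruction is admissible, with or without the uniform deviate.
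\end{theorem}

\begin{proof}
We take an orbit that is dense in the support of $\mu$ in both time directions. Along it, a continuous function of the state that is monotone, or has a limit at $+\infty$ or $-\infty$, is constant. All solutions are analytic in $t$, so a product vanishes identically only if a factor does. Let capital letters denote a solution of the variational equations along this orbit. We claim that if one component of this solution vanishes identically, then all do. In the verification, equalities hold for all $t$.

\emph{R\"ossler system.} Here $\dot X=-Y-Z$, $\dot Y=X+aY$ and $\dot Z=zX+(x-c)Z$. If $Y=0$, then $X=0$ and $Z=0$. If $Z=0$, then $X=0$, because $b\ne0$ rules out $z=0$, and then $Y=0$. If $X=0$, then $Z=-Y$ and $(x-c-a)Z=0$. A constant $x$ would make the bounded solution $y$ of $\dot y=x+ay$ constant, and the orbit an equilibrium. So $Z=Y=0$.

\emph{Lorenz system.} Neither $x$ nor $y$ is identically zero, since otherwise the orbit is an equilibrium. We have
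\[
\dot X=p(Y-X),\qquad \dot Y=(q-z)X-Y-xZ,\qquad \dot Z=yX+xY-rZ .
\]
If $X=0$, then $Y=0$ and $Z=0$, so it suffices to reach $X=0$ in the other two cases.

If $Z=0$, then $yX+xY=0$, and differentiation gives $x(q-z)X+pyY=0$. A nonzero solution forces $py^2=x^2(q-z)$. Then $y/x$ has derivative $(p-1)y/x$ where $x\neq0$, so $y$ is a constant multiple of $e^{(p-1)t}x$. Thus $y\to0$ as $t\to-\infty$, which is impossible.

If $Y=0$ and $X\ne0$, we may take $X=e^{-pt}$. The function $\zeta=e^{pt}Z$ satisfies $\dot\zeta=y+(p-r)\zeta$ and $x\zeta=q-z$. Differentiating the last identity gives $y(p\zeta+2x)=rq$. So $y$ never vanishes, and by symmetry we may take $y>0$. If $\zeta$ is ever nonnegative, then $\zeta\to+\infty$ and $x\to0$, which is impossible. Otherwise $\dot y=x^2\zeta-y<0$ at all times, which is also impossible.

\emph{Chen system.} Again $x$ is not identically zero. Since $x$ and $y$ are the derivatives of $w$ and $w+x/a$, each vanishes at some time. We have $\dot X=a(Y-X)$, $\dot W=X$ and
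\[
\dot Y=-(d_0+z)X+cY-xZ-W,\qquad \dot Z=yX+xY-bZ .
\]
If $X=0$, then $Y=0$, $W$ is constant, $Z=Z(0)e^{-bt}$ and $Z(0)x=-We^{bt}$. Boundedness gives $W=0$, and then $Z=0$. So it again suffices to reach $X=0$, which is immediate if $W=0$.

If $Z=0$, then $yX+xY=0$, so $xX$ has derivative $-2a\,xX$. As $x$ vanishes at some time, $xX=0$ and $X=0$.

If $Y=0$ and $X\neq0$, we may take $X=e^{-at}$ and $W=W_0-e^{-at}/a$. The function $\zeta=e^{at}Z$ satisfies $\dot\zeta=y+(a-b)\zeta$ and $x\zeta=1/a-d_0-z-W_0e^{at}$. Since $\zeta=O(e^{(a-b)t})$ as $t\to+\infty$, we get $W_0=0$. Differentiation now gives $y(a\zeta+2x)=b(1/a-d_0)\ne0$, which fails when $y$ vanishes. This proves the claim.

Let $f_1,\dots,f_d$ be the components, in the chosen coordinate $h$, of a basis of variational solutions. By the claim they are linearly independent analytic functions, so their Wronskian is nonzero at some time $t_0$. The determinant of $[f_i(t_0+j\tau)]$, $0\le j<d$, is analytic in $\tau$ and equals this Wronskian times $\tau^{d(d-1)/2}(1+O(\tau))$. It thus vanishes only for a discrete set of delays. For any other delay, the Jacobian $J$ of the first $d$ delay coordinates is nonzero on an open set of positive measure. Almost every orbit enters this set, so along it the analytic function $J$ has isolated zeros. Fubini's theorem gives $\mu\{J=0\}=0$.

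Finally, the vector field is itself a variational solution, so $\dot h$ is not identically zero on the support. The same argument gives $\dot h\ne0$ almost everywhere. Hence a typical orbit spends zero time with $h$ in a given Lebesgue-null set, and $h$ has a density.
\end{proof}

The classical Lorenz attractor carries an SRB state with one negative exponent \cite{Tucker,APPV}. For it, Theorems~\ref{th:inv} and \ref{th:var} need no further assumption: the $x$-, $y$- and $z$-data, and the full vector $(x,y,z)$, all give the same $\Gamma$. The same holds for every chaotic SRB state of the R\"ossler system and for the four variables in every hyperchaotic SRB state of the Chen system. For these two systems the SRB property at the listed parameters is a hypothesis, although SRB measures have been obtained for some R\"ossler systems \cite{Caby}.

\subsection*{Detecting the dynamical states from any one variable}

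We now allow any number of negative exponents and relate GCC to the number of positive ones. The main step is to bound the clustering by the local growth rate of the degree.

\begin{lemma}\label{le:slope}
Let $k\ge2$, let $\eta$ be a Radon measure with $0$ in its support, and put
\[
D(\eps)=\int\big(1-|v|^2/\eps^2\big)_+^{k/2}\,d\eta(v),\qquad \sigma(\eps)=\frac{d\log D}{d\log\eps}.
\]
Then $c_k(1-\sigma(\eps))\le G(\eta,\eps)\le c_k+\sigma(\eps)/3$ for almost every $\eps$.
\end{lemma}

\begin{proof}
The function $D$ is locally Lipschitz. We rescale so that $\eps=1$, and put $\rho(v)=(1-|v|^2)_+^{1/2}$. A random neighbour of the origin under $\Leb_k\times\eta$ is a pair $(X,v)$, where $v$ has law $\rho^k\eta/D(1)$ and, given $v$, the point $X$ is uniform in the $k$-ball of radius $\rho(v)$. Differentiating $D$ gives
\[
\sigma=\mathbb E\,w(v),\qquad w(v)=\frac{k|v|^2}{1-|v|^2}.
\]
Take two independent neighbours $(X,v)$ and $(X',v')$, and let $\rho_1=\rho(v)$, $\rho_2=\rho(v')$ and $\rho_3=\rho(v-v')$. Given $v$ and $v'$, they are linked with probability $Q=\Pr(|X-X'|\le\rho_3)$, and $G=\mathbb E\,Q$.

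For the lower bound, we use that the convolution of the indicators of two centred balls is radially nonincreasing. So $Q$ can only decrease when $\rho_1$, and then $\rho_2$, is increased to $1$. The density of $X-X'$ is then radially nonincreasing as well, and gives mass $c_k$ to the unit ball. Hence
\[
Q\ge c_k\rho_3^k\ge c_k\big(1-\tfrac k2|v-v'|^2\big).
\]
Since $\mathbb E|v-v'|^2\le2\,\mathbb E|v|^2\le2\sigma/k$, we get $G\ge c_k(1-\sigma)$.

For the upper bound, let $V(r_1,r_2,r_3)$ be the volume of the set
\[
\{(X,X')\in\R^{2k}:\ |X|\le r_1,\ |X'|\le r_2,\ |X-X'|\le r_3\},
\]
divided by the squared volume of the unit $k$-ball. Unimodular changes of variables show that $V$ is symmetric in its arguments. The Brunn--Minkowski inequality shows that $V^{1/2k}$ is concave. Thus $V(r_1,r_2,r_3)\le c_k\big((r_1+r_2+r_3)/3\big)^{2k}$, and
\[
Q\le\frac{V(\rho_1,\rho_2,1)}{(\rho_1\rho_2)^k}\le c_k\Big[\frac{(1+\rho_1+\rho_2)^2}{9\rho_1\rho_2}\Big]^k .
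\]
Write $\rho_i=e^{-t_i}$ for $i=1,2$. Using $\log u\le u-1$, the logarithm of the bracket is at most
\[
\sum_{i=1}^2\Big(\tfrac23(e^{-t_i}-1)+t_i\Big)\le\sum_{i=1}^2\frac{t_i+t_i^2}{3}\le\sum_{i=1}^2\frac{e^{2t_i}-1}{6}=\frac{w(v)+w(v')}{6k}.
\]
So $Q\le\min(1,c_ke^u)$ with $u=(w(v)+w(v'))/6$. This minimum is $1$-Lipschitz in $u$, which gives $Q\le c_k+u$ and $G\le c_k+\sigma/3$.
\end{proof}

\begin{theorem}\label{th:bounds}
For every SRB state with $k\ge2$ and every admissible reconstruction,
\[
c_k(1-\delta)\le\liminf_{T\to\infty}\langle\GCC\rangle_T\le\limsup_{T\to\infty}\langle\GCC\rangle_T\le c_k+\frac\delta3 .
\]
\end{theorem}

\begin{proof}
We apply Lemma~\ref{le:slope} to $\eta=(A_x)_*\eta_x$, which has pointwise dimension $\delta^s$ at $0$ by (P2). Since $(3/4)^{k/2}\eta(B(0,\eps/2))\le D(\eps)\le\eta(B(0,\eps))$,
\[
\frac1T\int_0^T\sigma(e^{-t})\,dt=\frac1T\log\frac{D(1)}{D(e^{-T})}\longrightarrow\delta^s\le\delta .
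\]
So the stated bounds hold for the averages of $G((A_x)_*\eta_x,e^{-t})$ at almost every $x$. As $0\le G\le1$, Fatou's lemma and Proposition~\ref{pr:loc} complete the proof.
\end{proof}

Two variables can therefore differ by at most $(c_k+1/3)\delta$ in the limit, whatever the number of negative exponents. For $\delta\le1/8$, the ranges for the different states are disjoint, as shown in Table~\ref{tab:range}. The entry for noise follows from Lemma~\ref{le:tan}(a) and (d), which give $\GCC(\eps)\to c_m$ for any data with an $m$-dimensional density.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|}
\hline
State & Limit points of $\langle\GCC\rangle_T$\\ \hline
Periodic & $0.75$\\ \hline
Chaotic, $\delta\le1/8$ & $0.513$ to $0.629$\\ \hline
Hyperchaotic with two positive exponents, $\delta\le1/8$ & $0.410$ to $0.511$\\ \hline
Noise with a density, $m\ge4$ & at most $0.380$\\ \hline
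\end{tabular}
\caption{Ranges valid for every admissible variable. With three or more positive exponents and $\delta\le1/8$, the limit points are at most $0.422$.}
\label{tab:range}
\end{table}

The published numerical exponents \cite{Sprott} give $\delta\approx0.062$ for the Lorenz system and $\delta\approx0.013$ for the chaotic R\"ossler system. With these values, $\Gamma$ lies between $0.55$ and $0.61$ for the first and between $0.578$ and $0.591$ for the second. Some restriction on $\delta$ is needed to tell chaos from hyperchaos. The suspension of a hyperbolic automorphism of the three-torus with one expanding direction is chaotic, and its time reverse is hyperchaotic. They have the same invariant density and hence the same limiting GCC.

\subsection*{Dependence on the variable with two contracting directions}

On a two-dimensional $E^s$, the map $A_x$ can rescale two directions by different factors. We show that averaging over scales need not remove this effect.

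\begin{theorem}\label{th:ex}
There is a smooth four-dimensional flow with a uniformly hyperbolic attractor, whose SRB state has one positive and two negative exponents, and two smooth variables with admissible delay reconstructions whose values of $\langle\GCC\rangle_T$ differ by more than $0.01$ for all large $T$.
\end{theorem}

\begin{proof}
\emph{The attractor.} Let $n$ be a large even integer. We join the $n^2$ points of the grid $\{0,1/n,\dots,(n-1)/n\}^2$ in a cycle that runs alternately up and down the columns and returns along the bottom row. Let $\gamma:\R/\mathbb Z\to\R^2$ traverse this cycle smoothly, spending time $n^{-2}$ on each edge with the same speed profile and coming to rest at the vertices. For each $u$, the points $\gamma(u+l/n^2)$, $0\le l<n^2$, lie at the same fraction along the $n^2$ edges. They are at least $1/(2n)$ apart. The map
\[
(u,z)\mapsto\big(n^2u,\ n^{-2}z+\gamma(u)\big),\qquad u\in\R/\mathbb Z,\quad |z|\le2,
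\]
is thus an embedding of the solid torus into its interior, with a Smale--Williams solenoid as attractor. We take its suspension, with time coordinate $\theta\in[0,1)$. Under the SRB measure, $\theta$ and $u$ are independent and uniform, and
\[
z=\sum_{i\ge1}n^{-2(i-1)}\gamma(u_{-i}),
\]
where $u_0=u$ and $u_{-i}$ is chosen uniformly among the $n^2$ preimages of $u_{-i+1}$. The stable direction is the $z$-plane, and $\eta_x$ is the law of $z$ given $u$, centred at $x$. Since $|\gamma'|=O(n)$, the space $E^{cu}$ is within $O(1/n)$ of the $(\theta,u)$-plane.

\emph{The variables.} Let $\tau=10^{-4}$ and $m=4$. For $a=1$ and $a=1/n$, put
\[
h_a=z_1+az_2\theta+u\theta^2+\theta^4\qquad\text{for }\theta,u\in[\tau,1-\tau],
\]
and cut it off smoothly near $\theta=0,1$ and $u=0,1$. The set $\Omega$ where $\theta\in[\tau,1-4\tau]$ and $u\in[\tau,1-\tau]$ has measure at least $1-7\tau$. On $\Omega$, the delay map is a polynomial map of $(\theta,u,z_1,az_2)$ that does not depend on $n$ or $a$. Its Jacobian is four times a Vandermonde determinant, of modulus $48\tau^6$. Hence, on $\Omega$,
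\[
A_x=B_x\,\mathrm{diag}(1,a),
\]
with $B_x$ and $B_x^{-1}$ bounded independently of $n$.

This persists under sufficiently small $C^1$ perturbations of $h_a$, and one such perturbation makes the rank full almost everywhere, as in \cite{Spiewak}. Indeed, embed the phase space in a Euclidean space and add a polynomial of fixed large degree. At a nonperiodic point, its differentials at the four delayed points can be varied independently. So the Jacobian is a nonzero polynomial in the coefficients, and Fubini's theorem applies.

\emph{The magnifications.} Write $\eps=n^{-2j-\beta}$, with $j\ge0$ an integer and $\beta\in[0,2)$. We fix $\beta\ne0,1$ and let $n\to\infty$. All estimates are uniform in $j$.

The points whose first $j$ backward choices agree with those of $x$ form a cluster, which we magnify by $n^{2j}$. All other points are then at distance at least $n/4$ from it, and at least $1/4$ after applying $\mathrm{diag}(1,a)$. They are not seen at the scale $n^{-\beta}$. The cluster consists of $n^2$ pieces of equal mass and diameter $O(n^{-2})$, one at the same fraction along each edge of the cycle, and $x$ lies in a uniformly chosen piece. With probability tending to $1$, this piece is at a distance much larger than $n^{-\beta'}$ from the boundary of the unit square, for any fixed $\beta'>0$. After applying $\mathrm{diag}(1,a)$, the magnification at $x$ on the scale $n^{-\beta}$ has the following limits in probability.
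\begin{itemize}
\item For $a=1$ and $\beta<1$, the grid spacing is negligible, and the limit is Lebesgue measure on the plane.
\item For $a=1$ and $\beta>1$, only the piece containing $x$ is seen, and the limit is a point mass.
\item For $a=1/n$ and $\beta<1$, the height of the cluster and the spacing of its columns are both $O(1/n)$. The limit is Lebesgue measure on a horizontal line.
\item For $a=1/n$ and $\beta>1$, only the column of $x$ is seen, and its pieces have spacing $n^{-2}$. The limit is Lebesgue measure on a vertical line.
\end{itemize}
The maps $B_x$ range over a compact set of invertible maps, so they preserve the dimensions of these limits. As $k=2$, the corresponding limits of $G$ are $c_4$, $c_2$, $c_3$ and $c_3$.

Averaging over $\log\eps$ makes $\beta$ uniform on $[0,2)$. By Proposition~\ref{pr:loc}, all limit points of $\langle\GCC\rangle_T$ lie within $7\tau+o(1)$ of $(c_2+c_4)/2$ for $a=1$, and of $c_3$ for $a=1/n$. Since $(c_2+c_4)/2-c_3>0.014$ and $14\tau=0.0014$, the theorem follows for large $n$.
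\end{proof}

\section*{Conclusion}

We have shown that the scale-averaged clustering coefficient of a recurrence network is a dynamical invariant for SRB states with one contracting direction. The attractor is locally a stack of flat sheets, a change of variable only rescales the spacing of the stack, and this rescaling disappears in the average. Thus the differences in GCC found in \cite{KMA} among the Lorenz variables cannot survive in this limit. The same is true for the R\"ossler and hyperchaotic Chen variables whenever these states are SRB. For strongly dissipative systems, the value obtained from any one admissible variable separates periodic, chaotic and hyperchaotic SRB states. Since a persistent difference between admissible variables is possible with two contracting directions and impossible with one, such a difference also carries information about the number of negative exponents.

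The results are asymptotic, with the length of the data growing first and the threshold decreasing afterwards. They refer to noise-free observations and the Euclidean distance, and they do not predict the values for a short record at a large threshold. We make no claim about determinism, entropy or characteristic path length, which are not determined by the neighbourhood of a single node. Rates of convergence, and the mixing of $\psi_t$ for the Lorenz attractor, remain to be studied.

\section*{Data Availability}

No data were generated and no simulations were carried out for this study. The numerical values of GCC and of the Lyapunov exponents quoted in the text are from \cite{KMA} and \cite{Sprott}.

\end{document}
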